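# When Are Experts Cursed? Sharp Conditions for Communication with Anecdotes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A biased sender holds $n$ noisy signals of a state (*anecdotes*) and shows one of them to a receiver. Haghtalab, Immorlica, Lucier, Mobius and Mohan proved that, when the sender knows the state, the receiver's loss in translation invariant equilibria diverges for one class of heavy-tailed noise and vanishes for one class of light-tailed noise. We give necessary and sufficient conditions, and we do not assume that the sender knows the state. For a positive continuous density $f$ with finite mean and monotone tails, the loss diverges if and only if $f(x+1)/f(x)\to1$. It stays bounded if and only if the hazard rate stays away from zero, and it vanishes if and only if the hazard rate diverges. For smooth tails we find the exact asymptotic loss. We then show that the two remaining restrictions cannot be removed. Whenever the loss diverges, a sender who knows the state also has a periodic equilibrium with bounded loss. If she may add a second anecdote, she has a translation invariant one. A bounded loss is the best possible order among all equilibria.

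> The plural of anecdote is data.
> *– Raymond Wolfinger*

## 1 Introduction

A city council asks a consultant whether a job training program raises earnings. The consultant has read many case files and has time to present one. She wants a somewhat larger program than the council does, so she picks a favorable case, and the council discounts it. Should the council hire a consultant who has read ten files or one who has read ten thousand?

Haghtalab, Immorlica, Lucier, Mobius and Mohan (2022), henceforth HILMM, show that the answer can be ten. The better informed consultant draws her case from so far out in the tail that little can be learned from it. They call this the *curse of informedness*. Their Theorem 6 states that the receiver's loss tends to infinity under "strong heavy tails" and to zero under "strong light tails".

That theorem has four restrictions. The hazard rate must have a particular smooth form. The sender must know the state. Strategies must be translation invariant. Only one anecdote can be sent. We replace the first restriction with exact conditions, remove the second, and show that the curse fails without either of the last two.

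### 1.1 Summary of Results

Let $f$ be the noise density, let $h=f/(1-F)$ be its hazard rate, and let $b>0$ be the sender's upward bias.

**Exact Conditions.** Among translation invariant equilibria, the smallest loss diverges exactly when $f(x+1)/f(x)\to1$ as $x\to\infty$. The largest loss stays bounded exactly when $\liminf h>0$. The loss vanishes exactly when $h\to\infty$ (Theorem 1). These statements hold for any side information of the sender, including none.

**Exact Rates.** For smooth tails we determine the loss up to a factor $1+o(1)$ (Theorem 2). In HILMM's Pareto example it is $\frac b3(2bn^2/3)^{1/5}$. For standard normal noise it is $\pi^2/(12\log n)$, whatever the bias. We also identify the limit for Laplace noise, which HILMM examine numerically.

**Escaping the Curse.** One might hope that the curse holds in every perfect Bayesian equilibrium. This is false for *every* density in our class that produces the curse. When the sender knows the state, the same game has equilibria whose loss is bounded in $n$. An optional second anecdote achieves this with translation invariant strategies. A weaker conclusion does survive: for these densities, no equilibrium with a bounded number of transmitted anecdotes has vanishing loss (Theorem 3).

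### 1.2 Related Work

The model, the characterization of translation invariant equilibria, and the discovery of the curse are due to HILMM. To our knowledge their Theorem 6 is the strongest earlier result on the equilibrium loss with a misaligned sender as $n$ grows. Their conclusion asks whether polarization cancels the gains from sending more anecdotes. Theorem 3 shows that, in the best equilibrium, it need not.

Di Tillio, Ottaviani and Sørensen (2021) study an evaluator who sees the highest observations of a large sample. They use extreme value theory to relate what he learns to the tail of the noise. Our condition for vanishing loss is, for monotone densities, Gnedenko's (1943) condition for the sample maximum to concentrate. Our condition for the curse is instead that the *density* be long-tailed, in the terminology of Foss, Korshunov and Zachary (2013). The difference arises because our sender aims at a finite target and need not report the maximum.

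The equilibria in Section 4 treat nearly identical pieces of evidence differently. The idea that this can improve communication appears in Fishman and Hagerty (1990) and Glazer and Rubinstein (2001), where the pieces of evidence carry labels. Our anecdotes have no labels, so the distinctions must be built from their values. The coarse action set in one of our constructions recalls Crawford and Sobel (1982).

## 2 A Model of Anecdotal Communication

### 2.1 Model Setup

**Preferences.** The state $\theta\in\mathbb R$ has a diffuse prior, so posteriors are proportional to likelihoods. The receiver chooses an action $a$ and loses $(a-\theta)^2$. The sender loses $(a-\theta-b)^2$, where $b>0$. In HILMM's notation $b=-\Delta$. The case of a downward bias follows by reflection.

**Sender's knowledge.** The sender observes anecdotes $x_i=\theta+\epsilon_i$ for $i\le n$. The $\epsilon_i$ are independent with distribution $F$. She may also observe an unshareable signal $\theta+\gamma$, where $\gamma$ is independent noise with any distribution. She has *foresight* if $\gamma=0$. We write $\theta+\eta$ for her posterior mean. The following assumption is maintained throughout.

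**Assumption 1.** $F$ has a finite mean and a positive continuous density $f$ on $\mathbb R$. For some $x_0>0$, $f$ is nondecreasing on $(-\infty,-x_0]$ and nonincreasing on $[x_0,\infty)$.

**Equilibrium.** The sender shows one anecdote, and the receiver then acts. In a perfect Bayesian equilibrium (PBE), she chooses optimally among the messages she holds, and he plays his posterior mean. A PBE is *translation invariant* if both strategies commute with shifts of the real line.

Let $X_r$ be the $\epsilon_i$ closest to $r$, with ties broken arbitrarily. HILMM (Theorem 4) show that the translation invariant equilibria are exactly the following. The sender shows $\theta+X_{r+\eta}$, the receiver subtracts $\mathbb EX_{r+\eta}$, and the *offset* $r$ satisfies
$$\widetilde H(r):=r-\mathbb EX_{r+\eta}=b. \tag{1}$$
The receiver's loss is then $V=\operatorname{Var}X_{r+\eta}$.

### 2.2 Characterizing Equilibrium Offsets

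We first study the quantities that arise under foresight. Suppressing $n$, define
$$D_r=|X_r-r|,\qquad \ell(r)=\|D_r\|_2,\qquad H(r)=r-\mathbb EX_r,\qquad m_r(t)=F(r+t)-F(r-t).$$
Then $\Pr(D_r>t)=(1-m_r(t))^n$. Given $D_r=t$, the closest anecdote is at $r-t$ or $r+t$, with odds $f(r-t):f(r+t)$. Therefore
$$H(r)=\mathbb E[D_r\,\varphi_r(D_r)],\qquad \varphi_r(t)=\frac{f(r-t)-f(r+t)}{f(r-t)+f(r+t)}. \tag{2}$$
Below, $c$ and $C$ denote positive constants that do not depend on $n$.

**Lemma 1.** *Let $n\ge2$.*

*(a) The function $\ell$ is 1-Lipschitz, $\ell(r)\le|r|+\mathbb E|\epsilon|$, and $\ell\to0$ uniformly on bounded sets as $n\to\infty$. For every $K>0$,*
$$H(r)\le K\max_{0\le t\le K}\varphi_r(t)+\ell(r)^2/K. \tag{3}$$

*(b) Uniformly for $x_0+1\le r\le n^2$ and $0<t\le r-x_0$,*
$$\Pr(D_r>t)\le e^{-nf(r)t},\qquad \mathbb E[D_r^2;\,D_r>r-x_0]=O(e^{-cn}), \tag{4}$$
$$\ell(r)\le\frac{\sqrt2}{nf(r)}+o(1),\qquad H(r)\ge t\,\varphi_r(t)\Pr(D_r>t)-o(1). \tag{5}$$

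*(c) For every $K$, $\limsup_n\sup_{r\le K}H(r)\le0$.*

The next lemma transfers these estimates to a sender without foresight. Her error $\eta$ is correlated with the anecdotes. We avoid analyzing that correlation by using the monotonicity of $X_r$ in $r$.

**Lemma 2.** *The following hold for any side information and large $n$.*

*(a) $\mathbb E\eta=0$, and $\|\eta\|_p=O(n^{-1/2})$ for every $p\ge1$.*

*(b) For each $\delta>0$, uniformly for $|r|\le n^2$,*
$$H(r+\delta)-\delta-o(1)\le\widetilde H(r)\le H(r-\delta)+\delta+o(1).$$

*(c) Along any sequence of translation invariant equilibria, $r_n=O(n)$, $r_n\to\infty$, and $\sqrt{V_n+b^2}=\ell(r_n)+o(1)$.*

*(d) An equilibrium offset exists. If $\widetilde H(s)<b$, there is one with $r>s$. If $\widetilde H(s)>b$, there is one with $\ell(r)\le\ell(s)+o(1)$.*

Both lemmas are proved in Appendix A.

## 3 Experts and the Curse of Informedness

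### 3.1 Exact Conditions

Let $V_n^-$ and $V_n^+$ be the infimum and supremum of the receiver's loss over translation invariant equilibria. Call $f$ *long-tailed* if $f(x+1)/f(x)\to1$ as $x\to\infty$. By monotonicity, this implies $f(x+t)/f(x)\to1$ uniformly for bounded $t$.

**Theorem 1.** *For every bias $b>0$ and any side information:*

1. *$V_n^-\to\infty$ if and only if $f$ is long-tailed.*
2. *$\limsup_nV_n^+<\infty$ if and only if $\liminf_{x\to\infty}h(x)>0$.*
3. *$V_n^+\to0$ if and only if $V_n^-\to0$, if and only if $h(x)\to\infty$.*

The proofs for this section are in Appendix B. The idea of part 1 is that the sent anecdote must fall short of its target by $b$ on average. Where the density is nearly flat, a nearby anecdote is almost equally likely to lie on either side of the target. The shortfall must then come from distant anecdotes, which makes the variance large.

Heavy tails alone are not enough. Let $f$ be proportional to $16^{-j}$ on $[2^j+1,2^{j+1}]$, with linear interpolation between these intervals. Then $f(x)\asymp x^{-4}$ and $h\to0$. Yet $f$ is not long-tailed, so there are equilibria with bounded loss for infinitely many $n$.

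**Remark.** The "if" direction of part 1 needs no monotonicity when $f(x+t)/f(x)\to1$ locally uniformly in both tails (see Appendix B). With this addition, Theorem 1 contains HILMM's Theorem 6. They assume $h(x)=u(x)x^{\alpha-1}$ in the tails, with $u'/u\to0$, so that $f'/f=u'/u+(\alpha-1)/x-h$. This tends to $0$ in their heavy case and to $-\infty$ in their light case.

### 3.2 Exact Rates

Suppose that $f$ is continuously differentiable with $f'<0$ for large $x$. Define the *decay length* $\tau=-f/f'$. Define $q_n$ by $1-F(q_n)=1/n$.

**Theorem 2.** *For any side information, every sequence of translation invariant equilibria satisfies the following.*

1. *If $\tau\to\infty$ and $\tau$ is Lipschitz for large $x$, then*
$$V_n\sim b\,\tau(r_n)\qquad\text{and}\qquad 2b\,n^2f(r_n)^2\,\tau(r_n)\to1.$$
2. *If $\tau\to\tau_0\in(0,\infty)$, then $V_n\to\mathbb EY_\xi^2-b^2$. Here $Y_\xi=\tau_0\operatorname{arsinh}(E/\xi)$ with $E$ standard exponential, and $\xi>0$ is the unique solution of $\mathbb E[Y_\xi\tanh(Y_\xi/\tau_0)]=b$.*
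3. *If $\tau\to0$ and $\tau$ is differentiable with $\tau'\to0$, then $V_n\sim\frac{\pi^2}6\tau(q_n)^2$.*

Substitution gives the following examples.

| Density | Asymptotic loss |
|---|---|
| $\frac\nu2(1+\lvert x\rvert)^{-\nu-1}$, $\nu>1$ | $\frac b{\nu+1}\left(\frac{b\nu^2n^2}{2(\nu+1)}\right)^{1/(2\nu+1)}$ |
| $\propto\exp(-\lvert x\rvert^\nu)$, $0<\nu<1$ | $\frac b\nu(\log n)^{1/\nu-1}$ |
| Laplace | the constant in part 2, with $\tau_0=1$ |
| $\propto\exp(-\lvert x\rvert^\nu)$, $\nu>1$ | $\frac{\pi^2}{6\nu^2}(\log n)^{2/\nu-2}$ |
| Standard normal | $\frac{\pi^2}{12\log n}$ |

## 4 Escaping the Curse

We now assume foresight, as HILMM's theorem does, and consider all PBE. The sender may randomize when she is indifferent. In the *$k$-anecdote game* she shows any nonempty set of at most $k$ anecdotes, so $k=1$ is the original game. Let $L(\theta)$ be the receiver's expected loss in state $\theta$.

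**Theorem 3.** *Suppose that the sender has foresight and $f$ is long-tailed. There is a constant $C=C(f,b)$ such that, for all large $n$:*

1. *The one-anecdote game has a PBE with $L(\theta)\le C$ for all $\theta$.*
2. *The two-anecdote game has a translation invariant PBE with $L(\theta)\le C$ for all $\theta$.*
3. *Every PBE of the $k$-anecdote game satisfies*
$$L(\theta)+L(\theta-b)\ge c_b^k\,b^2/4\quad\text{for all }\theta,\qquad\text{where } c_b=\inf_x\frac{f(x+b)}{f(x)}>0.$$

Thus the best equilibrium loss is of constant order for every fixed $k$. The proof is in Appendix C.

Both constructions add a class of *rare* messages, of which the sender holds only a bounded number on average. Rare messages use anecdotes from the center of the distribution, where the density is not flat. They can therefore produce the required shortfall $b$ at a bounded distance from the target. In part 1, an anecdote is rare if it falls in a periodic set of density $O(1/n)$. In part 2, a pair is rare if its difference falls in an interval of length $O(1/n)$. Anecdotes from the tail serve as a fallback that keeps the loss bounded.

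The difficulty is that the receiver's action must be optimal after every message, which is a continuum of conditions. We first make his action correct on average by tuning one or two parameters. We then remove the remaining errors by changing how the sender breaks ties.

## 5 Conclusion

For translation invariant communication with one anecdote, the curse of informedness is equivalent to a long-tailed density. Whether it occurs does not depend on the size of the bias or on the sender's side information. It does depend on the form of communication: for the same densities, other equilibria keep the loss bounded.

**Extensions.** Our necessity results use monotone tails. The constructions in Theorem 3 use foresight, and we have not optimized their constants. Part 2 also uses the sender's option to show a single anecdote. We do not know whether it holds when she must show exactly two.

## Appendix A. Proofs for Section 2

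**Proof of Lemma 1.** (a) The distance $D_r$ is 1-Lipschitz in $r$, and $D_r^2\le|\epsilon_1-r|\,|\epsilon_2-r|$. This gives the first two claims. Since $f>0$, we have $D_r\to0$ almost surely, so $\ell(r)\to0$ by dominated convergence. The Lipschitz property makes the convergence locally uniform. To get (3), split (2) according to whether $D_r\le K$.

(b) Monotonicity gives $m_r(t)\ge tf(r)$, which is the first bound in (4). If $D_r>r-x_0$, none of $\epsilon_3,\dots,\epsilon_n$ lies in $[x_0,x_0+1]$. So the expectation in (4) is at most
$$(r+\mathbb E|\epsilon|)^2\,\bigl(1-F(x_0+1)+F(x_0)\bigr)^{n-2}=O(e^{-cn}).$$
Integrating (4) gives the bound on $\ell$. On $[0,r-x_0]$ the function $\varphi_r$ is nonnegative and nondecreasing. Hence
$$D_r\varphi_r(D_r)\ge t\varphi_r(t)\mathbf 1\{D_r>t\}-2D_r\mathbf 1\{D_r>r-x_0\},$$
and taking expectations gives the bound on $H$.

(c) On $[-x_0-1,K]$ we have $|H|\le\ell\to0$. For $r\le-x_0-1$, we have $\varphi_r(t)\le0$ whenever $t\le-x_0-r$. If $D_r>-x_0-r$, then no $\epsilon_i$ lies in $[-x_0-1,-x_0]$. Also $r-X_r\le\sum_i|\epsilon_i|$. Therefore $H(r)\le n\mathbb E|\epsilon|\,e^{-c(n-1)}$. ∎

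**Proof of Lemma 2.** (a) Let $\mathcal D$ be generated by the differences $\epsilon_i-\epsilon_1$ and, when the side signal is observed, $\gamma-\epsilon_1$. The posterior mean under a diffuse prior is the Pitman estimator, whose error is $\eta=\epsilon_1-\mathbb E[\epsilon_1\mid\mathcal D]$ (Lehmann and Casella 1998, §3.1). In particular, $\mathbb E\eta=0$.

Let $W$ be the $\lceil n/2\rceil$-th smallest $\epsilon_i$ minus the median of $F$. Since $W-\epsilon_1$ is $\mathcal D$-measurable, $\eta=W-\mathbb E[W\mid\mathcal D]$. Thus $\|\eta\|_p\le2\|W\|_p$.

Let $p_t$ be the probability that $\epsilon$ exceeds its median by more than $t$. The Chernoff bound gives $\Pr(W>t)\le(4p_t(1-p_t))^{n/2}$. Moreover $4p_t(1-p_t)\le(1+ct^2)^{-1/2}$ for some $c>0$. This follows from positivity of $f$ for bounded $t$, and from Markov's inequality for large $t$. The same argument applies to the lower tail. So $\Pr(|W|>t)\le2(1+ct^2)^{-n/4}$, and integration gives $\|W\|_p=O(n^{-1/2})$.

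(b) If $|\eta|<\delta$, then $X_{r-\delta}\le X_{r+\eta}\le X_{r+\delta}$. By (a) with $p=10$, the complementary event has probability $O(n^{-5})$. In all cases
$$|X_{r+\eta}-X_{r\pm\delta}|\le2(D_r+|\eta|+\delta),$$
and the right side has $L^2$ norm $O(n^2)$. By Cauchy–Schwarz, the complementary event contributes $O(n^{-1/2})$ to the expectations.

(c) Equation (1) gives $|r_n|\le b+n\mathbb E|\epsilon|$. Part (b) gives $H(r_n-b/2)\ge b/2-o(1)$, so $r_n\to\infty$ by Lemma 1(c). Finally, $V_n+b^2=\mathbb E(X_{r_n+\eta}-r_n)^2$, and $|X_{r+\eta}-r|$ differs from $D_r$ by at most $2|\eta|$.

(d) The function $\Pi(r)=\mathbb ED_{r+\eta}^2-2br$ is continuous and tends to infinity as $|r|\to\infty$. Since $D_{r+t+\eta}\le|r+t+\eta-X_{r+\eta}|$ and $\mathbb E\eta=0$,
$$\Pi(r+t)\le\Pi(r)+2t(\widetilde H(r)-b)+t^2.$$
So every local minimizer of $\Pi$ satisfies (1), and an equilibrium exists. If $\widetilde H(s)<b$, the minimum over $[s,\infty)$ is attained at some $r>s$. If $\widetilde H(s)>b$, the minimum over $(-\infty,s]$ is attained at some $r<s$. In that case $\mathbb ED_{r+\eta}^2\le\mathbb ED_{s+\eta}^2$, so $\ell(r)\le\ell(s)+2\|\eta\|_2$. ∎

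## Appendix B. Proofs for Section 3

### Proof of Theorem 1

**Part 1, sufficiency.** Suppose that the loss is bounded along a subsequence of equilibria, and put $s=r_n-b/2$. By Lemma 2, $s\to\infty$, $\ell(s)\le C$, and $H(s)\ge b/2-o(1)$. Since $f$ is long-tailed, $\varphi_s\to0$ uniformly on bounded intervals. Then (3) gives $b/2\le C^2/K$ for every $K$, a contradiction.

Monotonicity entered only through $s\to\infty$ and the local uniformity. Without it, Lemma 1(a) still gives $|s|\to\infty$. This proves the Remark.

**Part 1, necessity.** If $f$ is not long-tailed, there are $\rho\in(0,1)$ and a sequence $s\to\infty$ with $f(s)\le\rho f(s-1)$. Set
$$T=\frac{4(b+2)}{1-\rho},\qquad n=\left\lfloor\frac1{2m_s(T)}\right\rfloor.$$
Markov's inequality gives $s=O(n)$. We have $\Pr(D_s>T)\ge1/2$ and $\varphi_s(T)\ge(1-\rho)/2$. So (5) gives $H(s)\ge b+2-o(1)$, and Lemma 2(b) gives $\widetilde H(s-1)>b$.

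For $T\le t\le s-x_0$, monotonicity gives
$$m_s(t)\ge\frac tT\bigl(F(s)-F(s-T)\bigr)\ge\frac t{2T}\,m_s(T).$$
Hence $\Pr(D_s>t)\le e^{-t/(8T)}$ in this range. Together with (4), this shows that $\ell(s)$ is bounded. Lemma 2(c,d) now provides equilibria with bounded loss along a sequence $n\to\infty$.

**Parts 2 and 3, sufficiency.** Put $h_n=\inf_{x\ge q_n}h(x)$, and note that $q_n=O(n)$. On $[x_0+1,q_n]$ we have $nf\ge nf(q_n)=h(q_n)\ge h_n$. So $\ell\le\sqrt2/h_n+o(1)$ on this interval. Also
$$r_n-b\le\mathbb E\max_i\epsilon_i\le q_n+n\int_{q_n}^\infty(1-F)\le q_n+\frac1{h_n}.$$
Since $\ell$ is 1-Lipschitz, every sequence of equilibria satisfies
$$b\le\sqrt{V_n+b^2}\le(r_n-q_n)^++\frac{\sqrt2}{h_n}+o(1)\le b+\frac3{h_n}+o(1). \tag{6}$$
Both claims follow.

**Part 2, necessity.** Suppose $\liminf h=0$. For every $K>1$ there are arbitrarily large $y$ with $f(y+K)\ge(1-1/K)f(y)$. Otherwise, summing a geometric series would give $1-F\le K^2f$ in the tail. Taking $s=y+K/2$ and $K\to\infty$, we obtain a sequence $s\to\infty$ with $f(s+t)/f(s)\to1$ uniformly for bounded $t$.

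Fix $T$ and put $n=\lfloor1/(4Tf(s))\rfloor$. Since $(s-x_0)f(s)\le1$, we have $s=O(n)$. By (5), $\ell(s)$ is bounded, so (3) gives $\limsup H(s)\le0$. Lemma 2(b) then gives $\widetilde H(s+b/2)<b$, so there is an equilibrium offset $r>s$.

For this offset $m_r(T)\le2Tf(s-T)$, and so $\Pr(D_r>T)\ge1/2-o(1)$. Hence $\limsup V_n^+\ge T^2/2-b^2$, and $T$ was arbitrary.

**Part 3, necessity.** Suppose $V_n^-\to0$, and choose equilibria with $V_n\to0$. Put $y_n=r_n-b$ and fix $\delta\in(0,b/4)$. With probability tending to one, $|X_{r_n+\eta}-y_n|\le\delta$ and $|\eta|<b/2$. On this event some $\epsilon_i$ lies in $[y_n-\delta,y_n+\delta]$. None lies in $(y_n+\delta,y_n+2\delta]$, since it would be closer to the target. As $y_n\to\infty$, it follows that
$$nf(y_n-\delta)\to\infty,\qquad nf(y_n+2\delta)\to0.$$
Given a large $x$, take $n=\lceil1/f(x)\rceil$. The first limit forces $x\ge y_n-\delta$. The second then gives $f(x+3\delta)/f(x)\le nf(y_n+2\delta)\to0$. So for large $x$,
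$$1-F(x)\le3\delta\sum_{j\ge0}f(x+3j\delta)\le6\delta f(x).$$
Since $\delta$ can be arbitrarily small, $h\to\infty$. ∎

### Proof of Theorem 2

For a sequence $s\to\infty$ with $s=O(n)$, write $\lambda=nf(s)$. When $s-t$ is large,
$$\varphi_s(t)=\tanh\left(\frac12\int_{s-t}^{s+t}\frac{dx}{\tau(x)}\right).$$

**Part 1.** Write $\tau=\tau(s)$. By the Lipschitz condition, there is $c_0\in(0,1/2]$ with $s-c_0\tau\to\infty$ and $\tau(x)/\tau\in[1/2,3/2]$ for $|x-s|\le c_0\tau$. In this range $f(x)\le ef(s)$.

Suppose first that $\lambda\tau$ is bounded along a subsequence. For a small constant $c\le c_0$, we then have $\Pr(D_s>c\tau)\ge1/2$ and $\varphi_s(c\tau)\ge\tanh(2c/3)$. By (5), $H(s)\to\infty$ along that subsequence.

Suppose instead that $\lambda\tau\to\infty$. Then $nm_s(t/\lambda)\to2t$ and $\lambda\tau\,\varphi_s(t/\lambda)\to t$, locally uniformly in $t$. In particular, $\lambda D_s$ converges in law to an exponential variable with rate 2. Moreover $0\le\varphi_s(t)\le t/(c_0\tau)$ for all $t\le s-x_0$. Since $\lambda$ and $\tau$ are $O(n)$, the bounds (4) give uniform integrability. Hence
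$$\lambda^2\ell(s)^2\to\tfrac12,\qquad\lambda^2\tau H(s)\to\tfrac12. \tag{7}$$

At an equilibrium, $H(r_n+\delta)$ is bounded above by Lemma 2(b). So the second alternative holds at $r_n+\delta$. A bounded shift of $s$ changes $\lambda$ and $\tau$ by factors $1+o(1)$, so (7) holds at $r_n$ and at $r_n\pm\delta$. Letting $\delta\downarrow0$ in Lemma 2(b) gives $2b\lambda^2\tau\to1$ at $s=r_n$. By Lemma 2(c), $V_n\sim1/(2\lambda^2)\sim b\tau$.

**Part 2.** Now $f(s+t)/f(s)\to e^{-t/\tau_0}$ and $\varphi_s(t)\to\tanh(t/\tau_0)$, locally uniformly. If $2\tau_0\lambda\to\xi\in(0,\infty)$, then $nm_s(t)\to\xi\sinh(t/\tau_0)$. So $D_s$ converges in law to $Y_\xi$, and (4) gives
$$\ell(s)^2\to\mathbb EY_\xi^2,\qquad H(s)\to\chi(\xi):=\mathbb E[Y_\xi\tanh(Y_\xi/\tau_0)].$$
By (5), $H(s)\to0$ if $\lambda\to\infty$, and $H(s)\to\infty$ if $\lambda\to0$.

The function $\chi$ is continuous and strictly decreasing from $\infty$ to $0$. Lemma 2(b), with $\delta\downarrow0$, therefore shows that every limit point $\xi$ of $2\tau_0nf(r_n)$ lies in $(0,\infty)$ and solves $\chi(\xi)=b$. Lemma 2(c) completes the proof.

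**Part 3.** Since $(f\tau)'=-f(1-\tau')$, we have $1-F\sim f\tau$. So $h\to\infty$ and $(1/h)'=-1+(1-F)/(f\tau)\to0$. The latter is von Mises' condition. It implies that $(\epsilon_{\max}-q_n)/\tau(q_n)$ converges to the standard Gumbel law, where $\epsilon_{\max}=\max_i\epsilon_i$ (de Haan and Ferreira 2006, Theorem 1.1.8).

In this domain of attraction, the moments of the normalized maximum converge provided they are finite for large $n$ (Pickands 1968). The second moment is finite here: the right tail is light, and $(\epsilon_{\max}^-)^2\le|\epsilon_1\epsilon_2|$. The normalized squares are therefore uniformly integrable, and
$$\operatorname{Var}\epsilon_{\max}\sim\frac{\pi^2}6\tau(q_n)^2,\qquad\|(\epsilon_{\max}-q_n-b/2)^+\|_2=o(\tau(q_n)).$$

By (6), $r_n=q_n+b+o(1)$. So for large $n$,
$$0\le\epsilon_{\max}-X_{r_n+\eta}\le2(\epsilon_{\max}-r_n-\eta)^+\le2(\epsilon_{\max}-q_n-b/2)^++2|\eta|.$$
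Finally, $(\log\tau)'=-\tau'\,(\log f)'$ gives $\log\tau=o(|\log f|)$, and hence $\tau(q_n)=n^{-o(1)}$. By Lemma 2(a), $\|\eta\|_2=o(\tau(q_n))$. So $X_{r_n+\eta}$ and $\epsilon_{\max}$ differ by $o(\tau(q_n))$ in $L^2$, which proves the claim. ∎

## Appendix C. Proofs for Section 4

### C.1 Rebalancing Ties

The *overshoot* of action $a$ in state $\theta$ is $z=a-\theta-b$. The sender chooses a message that minimizes $|z|$.

Consider a class of messages described by pairs $(a,u)$, where $a$ is the induced action and $u$ lies in a set $A\subset\mathbb R$. Suppose that, under some best response of the sender, the likelihood of $(a,u)$ in state $a-b-z$ is $g(u,z)$, independently of $a$. The receiver's action is his posterior mean exactly when
$$\psi(u):=\int(z+b)\,g(u,z)\,dz=0.$$

After choosing $(a,u)$, the sender may privately name a *substitute*: another message $(a,u')$ that she holds. Let $j(u,u',z)$ be the joint likelihood of the message and the substitute. Put $J=[-b-\frac12,-b+\frac12]$.

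**Lemma 3.** *Let $\omega_0$ be a probability density on $A$, and let $\omega\ge0$ be integrable. Suppose that $j(u,u',z)\ge c\,\omega_0(u)\omega(u')$ for all $z\in J$. If $\int_A\psi=0$ and $|\psi|\le c\,\omega/8$, then the sender has a best response that induces the same actions and has $\psi\equiv0$.*

*Proof.* Let $\psi^+$ and $\psi^-$ be the positive and negative parts of $\psi$. For $z$ in the upper half of $J$, let her switch to the substitute with probability $8\omega_0(u)\psi^-(u')/j(u,u',z)$. For $z$ in the lower half, use $\psi^+$ in place of $\psi^-$. These probabilities are at most one, and switching does not change the action.

The integral of $z+b$ over the two halves is $\pm1/8$. So $\psi(u)$ changes by
$$\Bigl(\psi^-(u)-\omega_0(u)\int\psi^-\Bigr)-\Bigl(\psi^+(u)-\omega_0(u)\int\psi^+\Bigr)=-\psi(u).\qquad∎$$

Both constructions use the Poisson limit of the multinomial distribution: counts in finitely many disjoint sets with probabilities $(\lambda_i+o(1))/n$ converge to independent Poisson variables with means $\lambda_i$. The limits below hold along all convergent sequences of parameters, and hence uniformly on compact parameter sets.

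### C.2 Proof of Theorem 3, Part 1

**Step 1: Units.** Fix a large absolute constant $\mu$, and put $\kappa=e^{-\mu}$. The constants in the terms $O(\kappa)$ and $O(\kappa^2)$ below are absolute.

There are arbitrarily large $\sigma$ with $f(2\sigma)\ge2f(4\sigma)$, since otherwise $f$ would not be integrable. Measuring everything in units of such a $\sigma$, we may assume
$$x_0\le1,\qquad b\le\kappa^2,\qquad f(2)\ge2f(4).$$
Since $f$ is long-tailed, we can choose integers $N\to\infty$ with $nf(4N)\to\mu/4$. Then $N=O(n)$.

**Step 2: Strategies.** For $\lambda$ in a compact subset of $(0,\infty)$, put $w=\lambda/n$ and
$$A_0=[3,\,3+w),\qquad A_1=[4N+3+w,\,4N+7),\qquad A=A_0\cup A_1.$$
The translates of $A$ by $4\mathbb Z$ partition the line. After seeing $x$, the receiver plays the unique $a\in4\mathbb Z$ with $u:=x-a+b\in A$. Call $x$ *rare* if $u\in A_0$ and *common* if $u\in A_1$.

In state $\theta$, the feasible overshoots form the lattice $-\theta-b+4\mathbb Z$. An anecdote has the feasible overshoot $z$ exactly when its noise lies in $A+z$. Among the anecdotes inducing her best available action, the sender picks a common one uniformly at random. If there is none, she picks a rare one uniformly at random. Ties between distinct actions occur in a null set of states and are broken arbitrarily.

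**Step 3: The loss is bounded.** Let $S(t)$ be the supremum over states of the probability that none of $n-1$ anecdotes has $|z|<t$.

For $t\le4N$, there are at least $\lfloor t/4\rfloor$ feasible overshoots in $(-t,0]$. Each has probability at least $3f(4N+7)\ge\mu/(2(n-1))$ per anecdote. For $t>4N$, note that any noise in $[10,20]$ gives $|z|<4N$, and that always $|z|\le|\epsilon|+4N+7$. Applying Markov's inequality to four of the anecdotes, we obtain
$$S(t)\le e^{-\mu\lfloor t/4\rfloor/2}\quad(t\le4N),\qquad S(t)\le e^{-cn}(Cn/t)^4\quad(t>4N). \tag{8}$$
Hence $L(\theta)$ is bounded uniformly in $\theta$ and $n$.

**Step 4: The limit.** As $n\to\infty$, the numbers of common and rare anecdotes with a feasible overshoot $z$ become Poisson with means $\mu$ and $\lambda f(3+z)$. All these counts are asymptotically independent. For $z\notin2\mathbb Z$, put
$$p(z)=1-e^{-\lambda f(3+z)},\qquad Q(z)=\prod_{z'\in z+4\mathbb Z,\ |z'|<|z|}\kappa(1-p(z'))\le\kappa^{\lfloor|z|/2\rfloor}.$$
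Uniformly in $u$, we have $g(u,z)\to(1-\kappa)Q(z)/4$ on $A_1$, and $wg(u,z)\to\kappa p(z)Q(z)$ on $A_0$.

To integrate these limits, use $g(u,z)\le nf(u+z)S(|z|)$. On $A_0$ we have $wnf\le\lambda\sup f$. On $A_1$ we have $nf(u+z)\le Ce^{\mu|z|/16}$, because $f$ is bounded and $f(x)\le e^{\mu/16}f(x+1)$ for large $x$. By (8), dominated convergence applies on $|z|\le4N$, and the remaining integral is exponentially small. Thus, uniformly in $u$,
$$4\psi(u)\to\Psi_1:=(1-\kappa)\int(z+b)Q\,dz\ \ \text{on }A_1,\qquad w\psi(u)\to\Psi_0:=\kappa\int(z+b)pQ\,dz\ \ \text{on }A_0.$$
The bound on $Q$ gives $\Psi_0=O(\kappa)$ for every $\lambda$.

**Step 5: Correctness on average.** Put
$$T_n(\lambda)=\int_A\psi=\int_0^4\mathbb E[a-\theta\mid\theta]\,d\theta.$$
This is continuous in $\lambda$ by dominated convergence, and it converges to $T(\lambda)=\Psi_0+\Psi_1$.

When $\theta$ is uniform on $[0,4]$, the best feasible overshoot $z$ is uniform on $(-2,2)$. In the limit it is unavailable with probability $\kappa(1-p(z))$, and the next best is $z-4\operatorname{sgn}z$. The best $i$ overshoots are all unavailable with probability at most $\kappa^i$. Hence
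$$T(\lambda)=4b+4\kappa\int_0^2\bigl(p(z)-p(-z)\bigr)\,dz+O(\kappa^2).$$

Take $\lambda_0=1/f(4)$. The integrand is nonpositive by monotonicity. For $z\in[1,2]$ we have $p(z)\le1-e^{-1}$ and $p(-z)\ge1-e^{-2}$. So $T(\lambda_0)\le-4\kappa(e^{-1}-e^{-2})+O(\kappa^2)<0$.

As $\lambda\to\infty$, we have $p\to1$ and $Q\to\mathbf 1_{(-2,2)}$, so $T\to4b$. Fix $\lambda_1>\lambda_0$ with $T(\lambda_1)>0$. For large $n$ there is $\lambda\in[\lambda_0,\lambda_1]$ with $T_n(\lambda)=0$, and we use this value. It satisfies $\Psi_1=-\Psi_0+o(1)$. Therefore $|\psi|\le O(\kappa)\,\omega$, where $\omega=1$ on $A_1$ and $\omega=1/w$ on $A_0$.

**Step 6: Correctness after every message.** When her chosen anecdote is common, the sender tosses a fair coin. On heads she names a second common anecdote with the same action, and on tails a rare one. She chooses uniformly, and names nothing if no such anecdote exists.

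For $z\in J\subset[-1,1]$, no feasible overshoot is better than $z$, and $p(z)\ge1-e^{-1}$. Let $\omega_0$ be uniform on $A_1$. For $u\in A_1$, the ratio $j/(\omega_0\omega)$ equals, up to a uniform $o(1)$,
$$\tfrac18\Pr(\mathrm{Poisson}(\mu)\ge2)\ \ \text{for }u'\in A_1,\qquad\tfrac12(1-\kappa)p(z)\ \ \text{for }u'\in A_0.$$
Both exceed $1/10$ for large $\mu$. Since $\kappa$ is small, Lemma 3 applies with $c=1/10$. It gives a PBE with the loss of Step 3. ∎

### C.3 Proof of Theorem 3, Part 2

**Step 1: Strategies.** Since $f>0$, we can fix $\lambda$ such that
$$P:=\int\bigl(1-e^{-\lambda f(x)}\bigr)\,dx>2eb.$$
Let $\bar x$ be the mean of the density $(1-e^{-\lambda f})/P$. It is finite because $F$ has a finite mean. Let $\mu>0$ be a small constant, and choose $R\to\infty$ with $nf(R)=\mu$. Then $R=O(n)$. The free parameters are
$$(\delta,\rho)\in\mathcal B=\left[\tfrac b{2P},\tfrac12\right]\times[\bar x+b-1,\ \bar x+b+1].$$
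Put $d=\delta/\mu$, $w=\lambda/n$ and $A=[R+d-\rho,\ R+d-\rho+w)$. Call $x'$ a *partner* of $x$ if $u:=x-x'\in A$.

The receiver responds as follows.

- After a single anecdote $x$, he plays $x-R+b$.
- After $x$ together with a partner, he plays $x-R-d+b$.
- After any other pair, he believes and acts as if only its larger element had been sent.

The sender minimizes $|z|$ and chooses uniformly among partners. She never sends the third kind of message, which offers her no new action. The receiver's belief after such a pair is compatible with the evidence because $f>0$.

The chosen overshoot $Z$ satisfies $|Z|\le D_R$. By (5), the loss is bounded.

**Step 2: The limit.** Define
$$\Phi_1^n=\mathbb E[Z+b;\ \text{one anecdote is sent}],\qquad\Phi_2^n=\mathbb E[Z+b;\ \text{a pair is sent}].$$
These are continuous on $\mathcal B$ by dominated convergence, because ties between distinct actions and differences at the endpoints of $A$ have probability zero.

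Since $f$ is long-tailed, the single-anecdote overshoots $\epsilon_i-R$ converge on bounded intervals to a Poisson process of rate $\mu$. The partners of the anecdote with overshoot $z+d$ have noise in $(\rho+z-w,\rho+z]$. For distinct points of the process in a bounded interval, these partner intervals are disjoint with probability tending to one. So in the limit, each point $z+d$ independently offers the additional overshoot $z$ with probability $p(z)=1-e^{-\lambda f(\rho+z)}$.

Let $Q(t)$ be the limiting probability that no overshoot in $(-t,t)$ is offered. Then $e^{-2\mu t-\mu P}\le Q(t)\le e^{-2\mu t}$. A pair with overshoot $z$ beats its own larger element exactly when $z>-d/2$. Since $Z$ is bounded in $L^2$, the functions $\Phi_i^n$ converge uniformly on $\mathcal B$ to
$$\Phi_1=2\mu b\int_0^\infty Q(t)\,dt-\mu\int_{-d/2}^\infty(z+d+b)\,Q(z+d)\,p(z)\,dz,$$
$$\Phi_2=\mu\int_{-d/2}^\infty(z+b)\,Q(|z|)\,p(z)\,dz.$$

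**Step 3: Correctness on average.** As $\mu\downarrow0$, dominated convergence gives, uniformly on $\mathcal B$,
$$\Phi_1\to b-\delta e^{-2\delta}P,\qquad\Phi_2/\mu\to P(\bar x+b-\rho).$$
The first limit is positive at $\delta=b/(2P)$ and negative at $\delta=1/2$. The second is positive at the lower endpoint for $\rho$ and negative at the upper one.

Fix $\mu$ small enough that $\Phi_1$ and $\Phi_2$ have these strict signs and $d/2>b+1$ throughout $\mathcal B$. The same signs then hold for $\Phi_1^n$ and $\Phi_2^n$ when $n$ is large. By the Poincaré–Miranda theorem, $\Phi_1^n=\Phi_2^n=0$ at some point of $\mathcal B$, and we use this point. By translation invariance, $\Phi_1^n=0$ says that the receiver plays his posterior mean after every single anecdote.

**Step 4: Correctness after every pair.** For pairs, $g(u,z)=0$ when $z<-d/2$. For $z>-d/2$, the Poisson limit gives $wg(u,z)=\mu p(z)Q(|z|)+o(1)$, uniformly in $u\in A$. Since $nf(R+d+z)\le\mu$ in this range, we also have
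$$wg(u,z)\le\mu\lambda\,(\sup f)\,\bigl(1-m_R(|z|)\bigr)^{n-2}.$$
By (4), applied to $n-2$ anecdotes, we may integrate the limit against $z+b$. So $w\psi(u)=\Phi_2+o(1)=o(1)$ uniformly in $u$. Also $\int_A\psi=\Phi_2^n=0$.

As a substitute, the sender names the same larger anecdote with a second, uniformly chosen partner, if one exists. Uniformly for $z\in J$,
$$w^2j(u,u',z)=\mu\,Q(|z|)\Pr\bigl(\mathrm{Poisson}(\lambda f(\rho+z))\ge2\bigr)+o(1),$$
which is bounded away from zero. So for large $n$, Lemma 3 applies with $\omega_0=\omega=1/w$. The switching rule depends only on $(u,u',z)$ and does not affect single anecdotes. The result is a translation invariant PBE with the loss of Step 1. ∎

### C.4 Proof of Theorem 3, Part 3

The ratio $f(x+b)/f(x)$ is positive and continuous. It is at least one far in the left tail and tends to one in the right tail. So $0<c_b\le1$.

The anecdote density in state $\theta-b$ is at least $c_b$ times the density in state $\theta$. We can therefore generate the sample in state $\theta-b$ from the sample in state $\theta$: keep each anecdote independently with probability $c_b$, and otherwise redraw it from the residual distribution.

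Let $\pi$ be the probability that $|a-\theta|<b/2$ in state $\theta$. Then $L(\theta)\ge(1-\pi)b^2/4$. With probability at least $c_b^k\pi$, the sender in state $\theta-b$ holds a message that induces such an action. Her ideal action is $\theta$, so the action she chooses is then also within $b/2$ of $\theta$. It misses the true state by at least $b/2$. Hence $L(\theta-b)\ge c_b^k\pi b^2/4$. Adding the two bounds proves the claim. ∎
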